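\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\md}{\mathbf{D}}
\newcommand{\mup}{\mathbf{U}}
\newcommand{\mn}{\mathbf{N}}
\newcommand{\mq}{\mathbf{Q}}
\newcommand{\me}{\mathbf{E}}
\newcommand{\mr}{\mathbf{R}}
\newcommand{\mg}{\mathbf{G}}
\newcommand{\mo}{\mathbf{O}}
\newcommand{\id}{\mathbf{I}}
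\newcommand{\proj}{\boldsymbol{\Pi}}
\newcommand{\many}{\boldsymbol{\Xi}}
\newcommand{\xs}{x_\star}
\newcommand{\tw}{\tilde{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Spencer's Theorem in Sublinear Time:\\ Nearly-Tight Quantum Bounds for Discrepancy Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spencer's theorem states that any $n$ subsets of an $n$-element set can be two-colored with discrepancy $O(\sqrt n)$. Classical algorithms now find such a coloring in time nearly linear in the $n^2$ entries of the incidence matrix, and they cannot avoid reading a constant fraction of those entries. We determine the quantum complexity of this problem up to logarithmic factors: it is $\widetilde\Theta(n^{3/2})$.

Our algorithm colors any $\ma\in[-1,1]^{m\times n}$, $m\ge n$, with discrepancy $O(\sqrt{n\log(em/n)})$. It makes $\tO(m\sqrt n)$ queries and, given quantum-readable memory, runs in the same amount of time. It computes partial colorings by coordinate descent, using a multilevel gradient estimator whose variance is paid for by the decrease of the objective. Our lower bound holds for uniformly random sign matrices, for every constant in the discrepancy bound, and even for exponentially small success probability. It therefore also applies to the symmetric binary perceptron at every constant density.
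\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Given a matrix $\ma\in[-1,1]^{n\times n}$, how small can $\norm{\ma x}_\infty$ be made by a coloring $x\in\{\pm1\}^n$? Independent signs achieve $O(\sqrt{n\log n})$ without looking at $\ma$ at all. Spencer \cite{Spe85} proved that $O(\sqrt n)$ is always possible, and Hadamard matrices show that this is tight. Spencer's proof gives no efficient way to find the coloring, and the cost of removing the factor $\sqrt{\log n}$ has since been the model question of algorithmic discrepancy theory.

The first polynomial-time algorithm is due to \cite{Ban10}. It was followed by the random walk of \cite{LM15} and the convex programs of \cite{Rot17,ES18}, all of which use superlinear-time linear algebra. The runtime was brought down to $\tO(n^2)$, and to near input-sparsity time in general, by \cite{JSS23}; a second algorithm with this guarantee appears in \cite{JRT24}. For dense inputs this finishes the classical story. An algorithm which leaves half of a row unread gives that row a constant probability of violating the bound, so $\Omega(n^2)$ entries must be read.

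This obstruction does not apply to quantum algorithms. Amplitude estimation \cite{BHMT02} determines a row sum to within $\sqrt n$ using $O(\sqrt n)$ queries, so all $n$ row sums of a \emph{given} coloring can be estimated with $\tO(n^{3/2})$ queries. It is much less clear what it costs to \emph{find} a coloring. The nearly-linear time algorithms take about $n$ adaptive steps, and each step reads a full row and a full column. In the other direction, good colorings are exponentially numerous \cite{Spe85}, so an algorithm is not obliged to learn any particular function of $\ma$. To our knowledge, it was not known whether any quantum speedup is possible, nor whether more than $O(n)$ quantum queries are needed. We answer both questions.

\subsection{Our results}

\paragraph{A sublinear-time algorithm.} We show that finding a coloring is, up to logarithmic factors, no more expensive than estimating its row sums. The computational model is specified in Section~\ref{sec:prelims}.

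\begin{theorem}\label{thm:upper}
Let $m\ge n$. There is a quantum algorithm which, given query access to $\ma\in[-1,1]^{m\times n}$, uses $\tO(m\sqrt n)$ queries and time, and with probability at least $\frac23$ returns $x\in\{\pm1\}^n$ with
\[\norm{\ma x}_\infty=O\Big(\sqrt{n\log\frac{em}{n}}\Big).\]
\end{theorem}

The output is an explicit classical string. Its discrepancy can be estimated to within $\sqrt n$ in time $\tO(m\sqrt n)$, so repetition makes the failure probability inverse-polynomial.

\paragraph{A matching lower bound.} The exponent is optimal for $m=\Theta(n)$, already on random inputs.

\begin{theorem}\label{thm:lower}
For all $C,\alpha>0$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $m\ge\alpha n$. Let $\ma$ be uniform in $\{\pm1\}^{m\times n}$. A quantum algorithm making at most $cm\sqrt n$ queries returns $x\in\{\pm1\}^n$ with $\norm{\ma x}_\infty\le C\sqrt n$ with probability at most $e^{-cn}$. The same holds for a classical algorithm making at most $\frac{mn}4$ queries.
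\end{theorem}

The random problem in Theorem~\ref{thm:lower} is the symmetric binary perceptron \cite{APZ19}. The theorem transfers to set systems: take $m=\lfloor n/2\rfloor$ and replace row $i$ by the two sets $\{j\mid\ma_{ij}=1\}$ and $\{j\mid\ma_{ij}=-1\}$. We obtain the following characterization.

\begin{corollary}
Let $C$ be any sufficiently large constant. Finding a coloring of discrepancy at most $C\sqrt n$ for $n$ sets on $n$ elements has quantum query complexity $\widetilde\Theta(n^{3/2})$, and randomized query complexity $\Theta(n^2)$.
\end{corollary}

We have not optimized the logarithmic factors in Theorem~\ref{thm:upper}, and we do not claim that its dependence on $m$ is optimal when $m\gg n$.

\subsection{Technical overview}

\paragraph{A smooth partial coloring objective.} Rothvoss \cite{Rot17} obtains a partial coloring by projecting a Gaussian vector $g$ onto the low-discrepancy points of the cube. As in \cite{JRT24}, we move the discrepancy constraint into the objective, and use strong convexity to show that a low-accuracy solution has many coordinates near $\pm1$. Our penalty is $P(x)=\frac1q\norm{\ma x/\rho}_q^q$, where $\rho\approx\sqrt n$ and $q\approx\log n$. Wherever $P=O(n)$, every row has discrepancy $O(\rho)$, and the second derivative of $P$ along each coordinate is polylogarithmic. Hence $\tO(n)$ steps of coordinate descent suffice, which leaves $\tO(\sqrt n)$ queries for each partial derivative.

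\paragraph{Multilevel gradient estimation.} A partial derivative of $P$ is a sum, over all rows, of a nonlinear function of the row sum. Nesting two rounds of amplitude estimation costs $n$ queries, which is no improvement. We instead estimate how the vector of these nonlinear terms \emph{changes} over intervals of $2^\ell$ steps, for each $\ell$, by sampling $\tO(2^\ell)$ rows. Each sampled row costs $\tO(\sqrt n)$ queries. Because $P$ is a polynomial, products of independent estimates make the result exactly unbiased.

The variance of this estimator is governed by the Bregman divergence of $P$ across the interval. That divergence can be quadratic in the length of the interval, while we can only afford a linear bound. We show that a linear bound holds on average along the descent. The intervals begin at random times, so that their divergences sum to an expression in the average size of the gradient. The descent inequality bounds this average in terms of the estimation error, and the two bounds close up.

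\paragraph{Lower bounds without a hidden answer.} We keep the random input in superposition and fix a coloring $x$. For each row we identify a subspace of \emph{fresh} states, in which the row sum against $x$ still fluctuates at scale $\sqrt n$. With $o(n^{3/2})$ queries, the part of the state in which many rows are not fresh has squared norm at most $4^{-n}$. This is small enough for a union bound over $x$. On the remaining part the success probability is at most $e^{-\Omega(n)}$, which is too large for such a union bound. However, this second estimate holds \emph{relative to the probability of returning $x$}, so it can be summed over $x$ at no loss.

\subsection{Related work}

\paragraph{Fast and quantum discrepancy algorithms.} Recent classical results include a linear-time algorithm attaining Banaszczyk's bound \cite{Ade26} and a matrix-multiplication time algorithm for the Koml\'os problem \cite{AC26}. These read the entire input. The only earlier quantum algorithms for discrepancy minimization that we know of are the variational heuristics of \cite{LS21} for Euclidean discrepancy.

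\paragraph{Quantum optimization.} The exponent $\frac32$ is also the answer for sparsifying dense graphs \cite{AdW22} and for approximating a top eigenvector \cite{CGdW25}. The latter paper is the closest to ours in spirit: it runs a classical iteration on quantum estimates with well-behaved errors, and asks for further applications of such estimates. Its iteration count is logarithmic when the eigenvalue gap is constant, and its lower bound uses a planted solution. The subproblems in \cite{JSS23} are $\ell_2$-$\ell_1$ games at relative accuracy about $n^{-1/2}$, where the quantum solver of \cite{LCW19} is slower than reading the input. For simplex-simplex games, \cite{BGJ23} maintain a rough approximation of a slowly changing distribution to speed up sampling; our row weights play a similar role.

\paragraph{Tools.} We use the standard analysis of coordinate descent \cite{Nes12}. Our estimator is a form of nested variance reduction \cite{ZXG20}, with random reference times as in \cite{KHR20} arranged like a skip list \cite{Pug90}. The lower bound draws on the polynomial method \cite{BBC01}, on the analysis of the input register in \cite{ASdW09}, and on the progress recurrences used with recording oracles \cite{Zha19,HM23}.

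\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.} Matrices and operators are in boldface, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. The notation $\tO$ hides factors polynomial in $\log m$; in Section~\ref{sec:descent} it also hides factors polynomial in $\frac1\eps$. We write $\gamma_k$ for the standard Gaussian measure on $\R^k$, and use two facts about it.

\begin{fact}[\cite{Sid67}]\label{fact:sidak}
If $S_1,\dots,S_r\subseteq\R^k$ have the form $\{x\mid|\ip ax|\le b\}$, then $\gamma_k(\bigcap_iS_i)\ge\prod_i\gamma_k(S_i)$.
\end{fact}

\begin{fact}[\cite{Mau91}]\label{fact:conc}
If $K\subseteq\R^k$ is closed, $g\sim\gamma_k$ and $t\ge0$, then $\gamma_k(K)\Pr[\operatorname{dist}(g,K)\ge t]\le e^{-t^2/4}$.
\end{fact}

\paragraph{Computational model.} A query is the unitary $\ket{i,j,z}\mapsto\ket{i,j,z\oplus\ma_{ij}}$, with entries written in binary. For runtimes we use a classical machine with quantum subroutines and quantum-readable, classically-writable memory (QRAM), as in \cite{AdW22,CGdW25}. We count queries, memory accesses and elementary gates. Arithmetic, scalar random samples, and one-qubit rotations by a computed angle are treated as exact unit-cost operations. Our query bounds depend on none of these conventions about time or memory.

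\paragraph{Estimating sums.} The following is our only quantum subroutine; it is proved in Appendix~\ref{app:sum}.

\begin{lemma}\label{lem:sum}
Suppose we have query access to $\mb\in[-1,1]^{m\times k}$, and have stored a list of triples $(i_r,j_r,c_r)$ with positive bounds $\beta_r\ge|c_r|$. Suppose the $\beta_r$ are all equal, or are stored in a binary tree of partial sums, and let $W:=\sum_r\beta_r$. For any $\sigma>0$, in time $\tO(1+\frac W\sigma)$ we can sample a number $X$ with
\[\E X=\sum_rc_r\mb_{i_rj_r},\qquad\operatorname{Var}X\le\sigma^2.\]
\end{lemma}

\section{Partial coloring with a polynomial penalty}\label{sec:framework}

In this section and the next, fix $\mb\in[-1,1]^{m\times k}$ with $2\le k\le m$, a radius $\rho>0$, and $g\in\R^k$. Let $q:=2\lceil\log_2m\rceil+2$ and $\mm:=\mb/\rho$, and define
\[P(x):=\frac1q\norm{\mm x}_q^q,\qquad F(x):=P(x)+\frac12\norm{x-g}_2^2,\qquad\xs:=\arg\min_{x\in[-1,1]^k}F(x).\]
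Since $q$ is even, $\nabla P(x)=\mm^\top\phi(\mm x)$, where $\phi(u):=u^{q-1}$ is applied entrywise.

\paragraph{The minimizer is a partial coloring.} We first adapt the argument of \cite{Rot17} to $F$.

\begin{lemma}\label{lem:tight}
There are absolute constants $\delta\in(0,1)$ and $C_1\ge1$ such that if $\rho\ge C_1\sqrt{k\log(em/k)}$ and $g\sim\gamma_k$, then with probability $1-O(\frac1k)$ we have $\norm g_2^2\le2k$, and at least $\delta k$ coordinates of $\xs$ are $\pm1$.
\end{lemma}
\begin{proof}
We may assume $k>40$. Choose $\delta$ with $2\delta+\delta\log\frac e\delta\le\frac1{160}$. For $I\subseteq[k]$ with $|I|\le\delta k$, let
\[K_I:=\{x\in\R^k\mid\norm{\mm x}_\infty\le\tfrac12,\ |x_j|\le1\text{ for all }j\in I\}.\]
For large enough $C_1$, the slab defined by one row has Gaussian measure at least
\[1-2e^{-\rho^2/(8k)}\ge1-2\Big(\frac k{em}\Big)^{C_1^2/8}\ge1-\frac{\delta k}{2m}\ge e^{-\delta k/m}.\]
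Each coordinate slab has measure at least $e^{-1}$, so $\gamma_k(K_I)\ge e^{-2\delta k}$ by Fact~\ref{fact:sidak}. There are at most $(e/\delta)^{\delta k}$ sets $I$. By Fact~\ref{fact:conc}, with probability at least $1-e^{-k/160}$ they all satisfy $\operatorname{dist}(g,K_I)^2\le\frac k{20}$. Moreover $\E\max(|g_1|-1,0)^2>0.15$, so by Chebyshev's inequality, with probability $1-O(\frac1k)$ we have $\operatorname{dist}(g,[-1,1]^k)^2\ge\frac k{10}$ and $\norm g_2^2\le2k$.

Assume these events, and suppose that $I:=\{j\mid|[\xs]_j|=1\}$ has size at most $\delta k$. Let $y$ be the point of $K_I$ nearest to $g$. Then $P(y)\le m2^{-q}\le1$, so $F(y)\le1+\frac k{40}<\frac k{20}\le F(\xs)$. A short step from $\xs$ towards $y$ stays in the cube and, by convexity, decreases $F$. This is a contradiction.
\end{proof}

\paragraph{Row weights.} The curvature of $P$ is described by the weights
\[h(u):=\max(|u|,\tfrac12)^{q-2}\quad(u\in\R),\qquad H(w):=\sum_{i\in[m]}h(w_i)\quad(w\in\R^m).\]
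We denote the Bregman divergence of $P$ by $V(x;x'):=P(x)-P(x')-\ip{\nabla P(x')}{x-x'}\ge0$.

\begin{lemma}\label{lem:weights}
The following hold.
\begin{enumerate}
\item If $u,v\in\R$ and $|u-v|\le\frac1q$, then $h(u)\le e^2h(v)$.
\item For all $x$, $H(\mm x)\le4qP(x)+1$.
\item If $u=\mm x$ and $v=\mm x'$, then $\sum_i\max(h(u_i),h(v_i))(u_i-v_i)^2\le128qV(x;x')+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $\max(|u|,\frac12)\le(1+\frac2q)\max(|v|,\frac12)$. The second follows from $h(u)\le4|u|^q+2^{2-q}$ and $m2^{2-q}\le1$. For the third, Taylor's formula gives
\[V(x;x')=\sum_{i\in[m]}(q-1)(u_i-v_i)^2\int_0^1(1-\theta)\,|v_i+\theta(u_i-v_i)|^{q-2}\,d\theta.\]
Let $R_i:=\max(|u_i|,|v_i|)$. On an interval of length $\frac1{4q}$ at one end of $[0,1]$, we have
\[|v_i+\theta(u_i-v_i)|^{q-2}\ge\big(1-\tfrac1{2q}\big)^{q-2}R_i^{q-2}\ge\tfrac12R_i^{q-2}.\]
The integral of $1-\theta$ over that interval is at least $\frac1{32q^2}$. So the $i$th summand is at least $\frac1{128q}R_i^{q-2}(u_i-v_i)^2$, which accounts for the rows with $R_i\ge\frac12$. Each other row contributes at most $2^{2-q}\le\frac1m$ to the left-hand side of the claim.
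\end{proof}

\section{Coordinate descent in sublinear time}\label{sec:descent}

The goal of this section is to approximate $\xs$ in time $\tO(m\sqrt k)$, which is achieved in Proposition~\ref{prop:solver}. We work under the following assumption throughout.

\begin{assumption}\label{assume}
We have query access to $\mb$, and $\rho\ge\max(\sqrt k,4q)$, $\norm g_2^2\le2k$, and $\eps\in(0,\frac12)$.
\end{assumption}

We set
\[\eta:=\frac{\eps^2}{16},\qquad\Gamma:=100e^4qk,\qquad L:=1+\frac{q\Gamma}{\rho^2}=O(q^2),\]
and let $T=2^d$ be the least power of two with $T\ge4Lk\log\frac1\eta$. Note that $k\le T=\tO(k)$.

Call $x$ \emph{light} if $H(\mm x)\le\Gamma$. The light points form a convex set. Since $k\le2^{q-2}$, each of them satisfies
\begin{equation}\label{eq:light}
\norm{\mm x}_\infty\le\Gamma^{\frac1{q-2}}=O(1),\qquad P(x)\le\frac\Gamma q\norm{\mm x}_\infty^2=O(k),\qquad\partial_j^2F(x)\le L\text{ for all }j\in[k].
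\end{equation}
Our iterates $x_0=0,x_1,\dots,x_T$ lie in $[-1,1]^k$, and $x_{t+1}$ is obtained by adding a number $\xi_t\in[-2,2]$ to coordinate $j_t$ of $x_t$. We store all pairs $(j_t,\xi_t)$. For $s<t$, Lemma~\ref{lem:sum} then applies to
\begin{equation}\label{eq:log}
[\mm(x_t-x_s)]_i=\sum_{r=s}^{t-1}\frac{\xi_r}\rho\,\mb_{ij_r},\qquad\text{with }W=\frac{2(t-s)}\rho.
\end{equation}

\subsection{Tracking the row weights}

We need the weights of all rows, but only up to a constant factor. Call a vector $\tw_t\in\R^m$ \emph{accurate} if $\norm{\tw_t-\mm x_t}_\infty\le\frac1q$.

\begin{lemma}\label{lem:track}
In total time $\tO(m\sqrt k)$ we can maintain vectors $\tw_0,\dots,\tw_T$ which are all accurate with probability at least $1-\eta$, even if the iterates are chosen adaptively. At time $t$, for any $s\le t$, we can read $H(\tw_s)$, read an entry of $\tw_s$, or sample $i$ proportionally to $h([\tw_s]_i)$, in time $\tO(1)$.
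\end{lemma}
\begin{proof}
Let $\tau$ be the largest power of two with $\tau\le\frac\rho{4q}$. Consider the intervals $[s,s+b]\subseteq[0,T]$ where $b\ge\tau$ is a power of two dividing $s$. When such an interval ends, we estimate every entry of $\mm(x_{s+b}-x_s)$ to within $\frac1{2q(d+1)}$. Each estimate is a median of $O(\log\frac{mT}\eta)$ samples from Lemma~\ref{lem:sum}, so all of them succeed with probability at least $1-\eta$. By \eqref{eq:log} and $b>\frac\rho{8q}$, one interval costs $\tO(\frac{mb}\rho)$. The total over all lengths is $\tO(\frac{mT}\rho)=\tO(m\sqrt k)$.

If $\tau$ divides $t$, then $[0,t]$ splits into at most $d+1$ such intervals, and we let $\tw_t$ be the sum of their estimates. We keep this vector until the next multiple of $\tau$. In the meantime each entry of $\mm x_t$ moves by at most $\frac{2\tau}\rho\le\frac1{2q}$, so the vector stays accurate. For each of the at most $1+\frac T\tau$ vectors we store a tree of partial sums of its weights, which takes time $\tO(m)$.
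\end{proof}

\subsection{Estimating changes in the gradient}

We next build a sparse estimate of $\phi(\mm x_t)-\phi(\mm x_s)$, whose error scales with the divergence between the two iterates.

\begin{lemma}\label{lem:diff}
Let $s<t$, suppose $x_s,x_t$ are light and $\tw_s,\tw_t$ are accurate, and let $\Delta:=\phi(\mm x_t)-\phi(\mm x_s)$. For any integer $N\ge1$, in time $\tO(N\sqrt k)$ we can sample $z\in\R^m$ with at most $N$ nonzero entries such that
\[\frac1k\E\norm{\mm^\top(z-\Delta)}_2^2=O\Big(\frac{q^4}N\Big)\cdot\big(V(x_t;x_s)+t-s\big),\qquad\E\norm z_1=\tO(k).\]
\end{lemma}
\begin{proof}
Write $u:=\mm x_t$, $v:=\mm x_s$ and $\bar h_i:=\max(h(u_i),h(v_i))$, so that $\sum_i\bar h_i\le2\Gamma$. We begin with one row, using the identity
\[\Delta_i=(u_i-v_i)\sum_{a=0}^{q-2}u_i^av_i^{q-2-a}.\]
Replace the factor $u_i-v_i$ by an unbiased estimate of variance at most $\frac{t-s}{\rho^2}$. In each monomial, replace each of the $q-2$ factors by an unbiased estimate of variance at most $q^{-2}$. We draw all these estimates independently, and call the result $Y_i$. By Lemma~\ref{lem:sum} and \eqref{eq:log} this takes time $\tO(\sqrt{t-s}+\frac T\rho)=\tO(\sqrt k)$, and $\E Y_i=\Delta_i$. Each estimated monomial has $L^2$ norm at most $(\max(|u_i|,|v_i|)+\frac1q)^{q-2}\le e^2\bar h_i$. Therefore
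\begin{equation}\label{eq:second}
\E Y_i^2\le e^4q^2\bar h_i^2\Big((u_i-v_i)^2+\frac{t-s}{\rho^2}\Big).
\end{equation}

Now sample a row $i$ with probability $\pi_i$ proportional to $h([\tw_s]_i)+h([\tw_t]_i)$. By Lemma~\ref{lem:weights}, $\pi_i\ge\bar h_i/(2e^4\Gamma)$. Form the vector with entry $Y_i/\pi_i$ in position $i$ and zeros elsewhere, and let $z$ be the average of $N$ independent such vectors. Then $\E z=\Delta$. For each $j\in[k]$, since $|\mm_{ij}|\le\frac1\rho$,
\[\operatorname{Var}[\mm^\top z]_j\le\frac1{N\rho^2}\sum_i\frac{\E Y_i^2}{\pi_i}\le\frac{2e^8q^2\Gamma}{N\rho^2}\Big(128qV(x_t;x_s)+1+\frac{2\Gamma(t-s)}{\rho^2}\Big),\]
where we used \eqref{eq:second} and the third part of Lemma~\ref{lem:weights}. The first claim follows from $\Gamma/\rho^2=O(q)$. For the second, \eqref{eq:light} and \eqref{eq:second} give $\E\norm z_1\le\sum_i\E|Y_i|=O(q\Gamma(1+\sqrt T/\rho))=\tO(k)$.
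\end{proof}

\subsection{The multilevel method}

Let $\Lambda=\tO(1)$ be an integer, to be chosen in the proof of Proposition~\ref{prop:solver}. Draw independent uniform coordinates $j_0,\dots,j_{T-1}\in[k]$. Also draw independent \emph{levels} $\ell_1,\dots,\ell_{T-1}\in\{0,\dots,d\}$ with $\Pr[\ell_t\ge\ell]=2^{-\ell}$ for $0\le\ell\le d$, and set $\ell_0:=d+1$. Define
\[a_\ell(t):=\max\{s\le t\mid\ell_s\ge\ell\}.\]
Since $a_0(t)=t$, $a_{d+1}(t)=0$ and $x_0=0$, we have
\begin{equation}\label{eq:telescope}
\nabla P(x_t)=\sum_{\ell=0}^d\mm^\top\big(\phi(\mm x_{a_\ell(t)})-\phi(\mm x_{a_{\ell+1}(t)})\big).
\end{equation}
We maintain an estimate $z^{(\ell)}$ of the $\ell$th difference in \eqref{eq:telescope}, initially zero. For $t=0,\dots,T$ we do the following.
\begin{enumerate}
\item Update $\tw_t$. If $H(\tw_t)>100qk$, give up. Otherwise, if $t=T$, return $x_T$.
\item If $t\ge1$, let $\ell=\ell_t$. Draw $z^{(\ell)}$ by applying Lemma~\ref{lem:diff} to the times $a_{\ell+1}(t)<t$ with $N=2^\ell\Lambda$. Store the magnitudes of its nonzero entries in a tree, and set $z^{(0)},\dots,z^{(\ell-1)}$ to zero.
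\item For each $\ell$, estimate $[\mm^\top z^{(\ell)}]_{j_t}$ by Lemma~\ref{lem:sum}, with variance at most $\frac1\Lambda$. Let $G_t$ be the sum of these estimates and $[x_t-g]_{j_t}$.
\item Let $\xi_t$ minimize $G_t\xi+L\xi^2$ subject to $[x_t]_{j_t}+\xi\in[-1,1]$, and form $x_{t+1}$.
\end{enumerate}
Step 2 updates all the differences in \eqref{eq:telescope} whose endpoints change at time $t$. Those below level $\ell_t$ become zero, and those above it keep their endpoints.

Call time $t$ \emph{good} if for every $s\le t$, the vector $\tw_s$ is accurate and passes the test in Step 1. For the analysis, we stop at the first time which is not good and keep the iterate fixed from then on. All iterates of this stopped process are light. Indeed, $x_0$ is light; at a good time $H(\mm x_t)\le100e^2qk$; and one step changes each entry of $\mm x_t$ by at most $\frac2\rho\le\frac1q$. Note also that $x_t$, and whether $t$ is good, are determined before $j_t$ or $\ell_t$ is used.

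For good $t<T$ let $\zeta_t:=G_t-\partial_{j_t}F(x_t)$, and otherwise let $\zeta_t:=0$. The next two lemmas bound each of the following quantities in terms of the other:
\[\cE:=\sum_{t<T}\E\zeta_t^2,\qquad\cG:=\frac1k\sum_{t<T}\E\big[\mathbf 1_{t\text{ good}}\norm{\nabla P(x_t)}_1\big].\]

\begin{lemma}\label{lem:error}
For an absolute constant $C_2$, we have $\cE\le\frac{C_2q^4d^2}\Lambda(T+\cG)$. In particular, $\cE$ is finite.
\end{lemma}
\begin{proof}
For good $u\in[T-1]$, let $r_u:=\frac1k\norm{\mm^\top(z-\Delta)}_2^2$ be the error of the vector drawn in Step 2 at time $u$. Let $r_u:=0$ for the other $u$. The coordinate $j_t$ is independent of the vectors $z^{(\ell)}$ used at time $t$, and the estimates in Step 3 are conditionally unbiased and independent. By \eqref{eq:telescope} and Cauchy--Schwarz,
\[\E\zeta_t^2\le\frac{d+1}\Lambda+(d+1)\sum_{\ell=0}^d\sum_{u=1}^t\E\big[r_u\mathbf 1_{\ell_u=\ell}\mathbf 1_{a_\ell(t)=u}\big].\]
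Given $\ell_u=\ell$, the event $a_\ell(t)=u$ is independent of $r_u$ and has probability $(1-2^{-\ell})^{t-u}$. These probabilities sum over $t$ to at most $2^\ell$.

Next we apply Lemma~\ref{lem:diff} with $N=2^\ell\Lambda$. When $\ell_u=\ell$, the earlier time in that lemma is $s_\ell(u):=a_{\ell+1}(u-1)$. The event $\ell_u=\ell$ has probability at most $2^{-\ell}$, and is independent of $s_\ell(u)$ and $x_0,\dots,x_u$. Hence
\begin{equation}\label{eq:errorsum}
\cE\le\frac{(d+1)T}\Lambda+O\Big(\frac{q^4d}\Lambda\Big)\sum_{\ell=0}^d2^{-\ell}\sum_{u=1}^{T-1}\E\big[V(x_u;x_{s_\ell(u)})+u-s_\ell(u)\big].
\end{equation}
It suffices to show that the inner sum is $O(2^\ell(T+\cG))$ for each $\ell$.

Fix $\ell$ and write $s(u):=s_\ell(u)$. Let $p:=2^{-\ell-1}$ if $\ell<d$, and $p:=0$ if $\ell=d$. For $1\le s<u$, the event $s(u)=s$ has probability $p(1-p)^{u-1-s}$ and depends only on $\ell_s,\dots,\ell_{u-1}$. It is therefore independent of the collection consisting of $x_s$, the goodness of $s$, and all coordinates $j_r$. We bound three contributions.

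First, $\E[u-s(u)]\le2^{\ell+1}$; for $\ell=d$ this holds because $T=2^d$. These terms sum to at most $2^{\ell+1}T$.

Second, the values of $P$ nearly telescope. Since $P(x_0)=0$, collecting the coefficient of each $\E P(x_s)$ and using \eqref{eq:light} gives
\[\sum_{u=1}^{T-1}\E\big[P(x_u)-P(x_{s(u)})\big]=\sum_{s=1}^{T-1}(1-p)^{T-1-s}\,\E P(x_s)=O(2^\ell k)=O(2^\ell T).\]

Third, we bound the linear terms of $V$. They vanish when $s(u)=0$, as $\nabla P(0)=0$. For $1\le s<u$,
\[|\ip{\nabla P(x_s)}{x_u-x_s}|\le2\cdot\mathbf 1_{s\text{ good}}\sum_{r=s}^{u-1}|\partial_{j_r}P(x_s)|.\]
The coordinates $j_s,\dots,j_{u-1}$ are uniform, and independent of $x_s$ and the goodness of $s$. Thus
\[\sum_{u=1}^{T-1}\E|\ip{\nabla P(x_{s(u)})}{x_u-x_{s(u)}}|\le2\cG\sum_{b\ge1}bp(1-p)^{b-1}\le2^{\ell+2}\cG.\]
Substituting the three bounds into \eqref{eq:errorsum} proves the inequality. Finally, $\cG$ is finite because $\nabla P$ is bounded on the cube.
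\end{proof}

\begin{lemma}\label{lem:descent}
We always have $F(x_{t+1})\le F(x_t)+\zeta_t^2$. Moreover,
\[\cG\le14LT+\cE,\qquad\E\big[\mathbf 1_{T\textup{ good}}(F(x_T)-F(\xs))\big]\le\eta k+\cE.\]
\end{lemma}
\begin{proof}
Let $t<T$ be good, write $j=j_t$, and let $\xi$ be any feasible move in Step 4. The segment from $x_t$ to $x_{t+1}$ is light. By \eqref{eq:light}, the choice of $\xi_t$, and two uses of $|ab|\le\frac{a^2}{2L}+\frac{Lb^2}2$,
\begin{align*}
F(x_{t+1})-F(x_t)&\le\partial_jF(x_t)\xi_t+\frac L2\xi_t^2\le G_t\xi_t+L\xi_t^2+\frac{\zeta_t^2}{2L}\\
&\le G_t\xi+L\xi^2+\frac{\zeta_t^2}{2L}\le\partial_jF(x_t)\xi+2L\xi^2+\zeta_t^2.
\end{align*}
Taking $\xi=0$ gives the first claim. Let $\E_t$ condition on the run through Step 1 at time $t$. Let $y\in[-1,1]^k$ be determined by that history, and let $\theta\in[0,1]$. Taking $\xi=\theta[y-x_t]_j$ and averaging over $j$,
\begin{equation}\label{eq:step}
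\E_tF(x_{t+1})-F(x_t)\le\frac\theta k\ip{\nabla F(x_t)}{y-x_t}+\frac{2L\theta^2}k\norm{y-x_t}_2^2+\E_t\zeta_t^2.
\end{equation}

First take $\theta=1$ and $y=-\operatorname{sign}(\nabla P(x_t))$. We have $\ip{\nabla P(x_t)}{x_t}=qP(x_t)\ge0$ and $\ip{x_t-g}{y-x_t}\le5k$. So the right-hand side of \eqref{eq:step} is at most $-\frac1k\norm{\nabla P(x_t)}_1+13L+\E_t\zeta_t^2$. Summing over good times, and using $F\ge0$ and $F(0)\le k\le LT$, bounds $\cG$ as claimed.

Next take $\theta=\frac1{4L}$ and $y=\xs$. Strong convexity gives
\[\ip{\nabla F(x_t)}{\xs-x_t}\le F(\xs)-F(x_t)-\tfrac12\norm{\xs-x_t}_2^2,\]
and the quadratic terms in \eqref{eq:step} cancel. Hence $\Phi_t:=\E[\mathbf 1_{t\text{ good}}(F(x_t)-F(\xs))]$ satisfies $\Phi_{t+1}\le(1-\frac1{4Lk})\Phi_t+\E\zeta_t^2$. Since $\Phi_0\le k$, the choice of $T$ gives $\Phi_T\le\eta k+\cE$.
\end{proof}

Together, these lemmas yield the main result of the section.

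\begin{proposition}\label{prop:solver}
Under Assumption~\ref{assume}, there is a quantum algorithm running in time $m\sqrt k\cdot\operatorname{poly}(\frac{\log m}\eps)$ which, with probability at least $1-\eps$, returns $x\in[-1,1]^k$ with
\[\norm{x-\xs}_2^2\le\eps k,\qquad\norm{\mb x}_\infty=O(\rho).\]
\end{proposition}
\begin{proof}
Let $\Lambda:=\lceil30C_2q^4d^2LT/(\eta k)\rceil=\tO(1)$. Lemmas~\ref{lem:error} and~\ref{lem:descent} give
\[\cE\le\frac{\eta k}{30LT}(15LT+\cE)\le\frac{\eta k}2+\frac\cE2,\qquad\text{so }\cE\le\eta k.\]

Some $\tw_t$ is inaccurate with probability at most $\eta$. Suppose instead that the process stops at an accurate $\tw_t$. By Lemma~\ref{lem:weights}, $4qP(x_t)+1>100e^{-2}qk$, so $F(x_t)\ge P(x_t)>2k$. By Lemma~\ref{lem:descent} this forces $\sum_s\zeta_s^2>k$, which has probability at most $\eta$. Thus $T$ is good with probability at least $1-2\eta$. In that case $\norm{\mb x_T}_\infty=O(\rho)$ by \eqref{eq:light}.

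Strong convexity gives $\frac12\norm{x_T-\xs}_2^2\le F(x_T)-F(\xs)$. By Lemma~\ref{lem:descent} and Markov's inequality, the probability that $T$ is good and $\norm{x_T-\xs}_2^2>\eps k$ is at most $4\eta/\eps=\eps/4$.

It remains to bound the runtime of the stopped process. Step 1 costs $\tO(m\sqrt k)$ in total. In one iteration, Step 2 has expected cost $\sum_\ell2^{-\ell}\,\tO(2^\ell\Lambda\sqrt k)=\tO(\sqrt k)$. Step 3 costs $\sum_\ell\tO(1+\norm{z^{(\ell)}}_1/\rho)$, whose expectation is $\tO(\sqrt k)$ by Lemma~\ref{lem:diff}. So the expected total is at most some $\mathcal T=\tO(m\sqrt k)$. We terminate the algorithm after time $\mathcal T/\eta$, which adds at most $\eta$ to the failure probability. The total failure probability is at most $3\eta+\eps/4\le\eps$.
\end{proof}

\section{Spencer's theorem}\label{sec:spencer}

We now pass from partial colorings to full colorings. The reduction is standard: we rescale the columns between rounds as in \cite{JSS23}, and finish by independent rounding as in \cite{Ban10}.

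\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n$ is large. If $m>n^2$, then by Hoeffding's inequality a uniform coloring has discrepancy at most $2\sqrt{n\log m}=O(\sqrt{n\log(m/n)})$ with probability at least $1-\frac2m$. So assume $m\le n^2$. Set $\beta:=\frac1{\log m}$ and $\eps:=\frac{\delta\beta^2}2$, where $\delta$ is from Lemma~\ref{lem:tight}.

We maintain $y\in[-1,1]^n$, initially zero, with active set $J:=\{j\mid|y_j|<1-\beta\}$. While $k:=|J|>\beta n$, we perform the following round. Let $\mb$ consist of the columns of $\ma$ indexed by $J$, with column $j$ multiplied by $1-|y_j|$. A query to $\mb$ costs $O(1)$ queries to $\ma$. Let $\rho:=C_1\sqrt{k\log(em/k)}$, which is at least $\max(\sqrt k,4q)$ for large $n$. Draw $g\sim\gamma_k$ and apply Proposition~\ref{prop:solver} to obtain $x\in[-1,1]^J$.

With probability $1-\eps-O(\frac1k)$, the conclusions of both Lemma~\ref{lem:tight} and Proposition~\ref{prop:solver} hold. Then at most $\eps k/\beta^2=\delta k/2$ coordinates of $x$ differ from those of $\xs$ by more than $\beta$. So at least $\delta k/2$ coordinates have $|x_j|\ge1-\beta$. After negating $x$ if necessary, at least $\delta k/4$ of these also have $x_jy_j\ge0$. We update
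\[y_j\gets y_j+(1-|y_j|)x_j\qquad\text{for all }j\in J.\]
This keeps $y$ in the cube, makes those $\delta k/4$ coordinates inactive, and changes $\ma y$ by $\mb x$.

There are $O(\log\log m)$ rounds, and all succeed with probability $1-o(1)$. If a round gives up or fails to shrink $J$ as described, we return an arbitrary coloring. The total time is $\tO(m\sqrt n)$. Let $k_r:=(1-\frac\delta4)^rn$. Since $k\log(em/k)$ is increasing for $k\le m$, the final $y$ satisfies
\[\norm{\ma y}_\infty\le\sum_{r\ge0}O\Big(\sqrt{k_r\log\frac{em}{k_r}}\Big)=O\Big(\sqrt{n\log\frac{em}n}\Big).\]

We return independent signs $\chi_j$ with $\E\chi_j=y_j$. Their variances sum to at most $3\beta n$. By Bernstein's inequality, for each row $i$ and large $n$,
\[\Pr\big[|[\ma(\chi-y)]_i|>5\sqrt n\big]\le2\exp\Big(-\frac{25n}{6\beta n+\frac{20}3\sqrt n}\Big)\le2m^{-3}.\]
A union bound over the rows completes the proof.
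\end{proof}

\section{Query lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Fix $C$ and $\alpha$, and let $c_0:=1-\gamma_1([-2C,2C])$. By the central limit theorem, for large $n$, any sum $S$ of at least $\frac n2$ independent uniform signs satisfies
\begin{equation}\label{eq:clt}
\Pr\big[|S|>C\sqrt n\big]\ge c_0.
\end{equation}

\subsection{Fresh states of a single row}

Fix $x\in\{\pm1\}^n$. We consider complex functions of a row $a\in\{\pm1\}^n$, with the $L^2$ inner product of the uniform measure. Let $z_j:=a_jx_j$, so that the monomials $z^S=\prod_{j\in S}z_j$ form an orthonormal basis. Let $\partial_j$ send $z^S$ to $z^{S\setminus\{j\}}$ if $j\in S$, and to zero otherwise. Define the lowering, raising and degree operators
\[\md:=\sum_j\partial_j,\qquad\mup:=\md^*,\qquad\mn:=\sum_j\partial_j^*\partial_j.\]
Multiplication by $z_j$ is $\partial_j+\partial_j^*$, so multiplication by $\ip ax$ is $\md+\mup$. Operators with different indices $j$ commute, and $\partial_j\partial_j^*-\partial_j^*\partial_j=\id-2\partial_j^*\partial_j$. Hence
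\begin{equation}\label{eq:comm}
\md\mup-\mup\md=n\id-2\mn,\qquad\md a_j-a_j\md=x_j(\id-2\partial_j^*\partial_j).
\end{equation}
The second commutator is unitary.

We split the space using three orthogonal projections, $\mq+\me+\mr=\id$.
\begin{itemize}
\item $\mq$ projects onto the \emph{fresh} functions: those of degree at most $\frac n4$ which lie in the kernel of $\md$.
\item $\me$ projects onto their orthogonal complement among functions of degree at most $\frac n4$.
\item $\mr$ projects onto the span of the monomials of degree greater than $\frac n4$.
\end{itemize}
Since $\md$ lowers degrees by exactly one, all three commute with $\mn$. Let $\mg$ be multiplication by the indicator of $|\ip ax|\le C\sqrt n$.

\begin{lemma}\label{lem:fresh}
For large $n$, we have $\me\preceq\frac2n\mup\md$ and $\norm{\mg\mq}\le\sqrt{1-c_0}$.
\end{lemma}
\begin{proof}
Let $1\le\ell\le\frac n4$. The nonzero eigenvalues of $\mup\md$ on homogeneous functions of degree $\ell$ are eigenvalues of $\md\mup$ in degree $\ell-1$. By \eqref{eq:comm}, these are at least $n-2(\ell-1)\ge\frac n2$. This proves the first claim.

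For the second, let $f$ be a fresh unit vector with homogeneous parts $f_\ell$. Each part satisfies $\md f_\ell=0$. Induction on $r$ using \eqref{eq:comm} gives
\[\md\mup^rf_\ell=r(n-2\ell-r+1)\mup^{r-1}f_\ell.\]
Applying this rule repeatedly, we can write $(\md+\mup)^pf_\ell=\sum_r\kappa_{p,r}(n-2\ell)\,\mup^rf_\ell$, where the coefficients depend on $n$ and $\ell$ only through $n-2\ell$. For $r\ge1$ we have $\ip f{\mup^rf_\ell}=\ip{\md^rf}{f_\ell}=0$. Therefore
\[\E_a\big[|f(a)|^2\ip ax^p\big]=\sum_{\ell\le n/4}\norm{f_\ell}^2\,\kappa_{p,0}(n-2\ell)\qquad\text{for all integers }p\ge0.\]
The same calculation for the constant function in $n-2\ell$ variables shows that $\kappa_{p,0}(n-2\ell)$ is the $p$th moment of a sum of $n-2\ell$ uniform signs. Bounded distributions are determined by their moments. So under the density $|f|^2$, the law of $\ip ax$ is a mixture of laws of sums of at least $\frac n2$ signs. By \eqref{eq:clt}, $\norm{\mg f}^2\le1-c_0$.
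\end{proof}

\subsection{The effect of queries}

We may assume that the algorithm is unitary until its final measurement, and that it uses the equivalent controlled phase oracle. We regard its state $\psi_t$ after $t$ queries as a function of $\ma$. This is a unit vector in the tensor product of the algorithm's register with $m$ copies of the space above, one for each row. A query acts as
\[\mo=\proj_0\otimes\id+\sum_{i,j}\proj_{ij}\otimes\ma_{ij}.\]
Here $\proj_0$ and the $\proj_{ij}$ are mutually orthogonal projections on the algorithm's register which sum to the identity, and $\ma_{ij}$ acts by multiplication. All other operations act only on the algorithm's register. In particular, $\psi_0$ is constant and $\psi_t$ has degree at most $t$ in $\ma$.

We keep $x$ fixed. A subscript $i$ indicates an operator acting on row $i$, and $\md_S:=\prod_{i\in S}\md_i$.

\begin{lemma}\label{lem:progress}
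For all integers $s,t\ge0$, we have $\sum_{S\subseteq[m],\,|S|=s}\norm{\md_S\psi_t}^2\le\binom ts^2$.
\end{lemma}
\begin{proof}
Let $\nu_s(t)$ be the square root of the left-hand side. Then $\nu_0(t)=1$, and $\nu_s(0)=0$ for $s\ge1$. Multiplication by $\ma_{ij}$ commutes with $\md_{i'}$ for $i'\ne i$, so
\[\md_S\mo=\mo\md_S+\sum_{i\in S}\mathbf W_i\md_{S\setminus\{i\}},\qquad\mathbf W_i:=\sum_j\proj_{ij}\otimes(\md_i\ma_{ij}-\ma_{ij}\md_i).\]
The $\mathbf W_i$ have mutually orthogonal ranges. By \eqref{eq:comm}, $\mathbf W_i^*\mathbf W_i=\sum_j\proj_{ij}\otimes\id$, so $\sum_i\mathbf W_i^*\mathbf W_i\preceq\id$. It follows that for $s\ge1$,
\[\sum_{|S|=s}\Big\lVert\sum_{i\in S}\mathbf W_i\md_{S\setminus\{i\}}\psi_t\Big\rVert^2=\sum_{|S'|=s-1}\sum_{i\notin S'}\norm{\mathbf W_i\md_{S'}\psi_t}^2\le\nu_{s-1}(t)^2.\]
Unitaries on the algorithm's register do not change $\nu_s$. The triangle inequality thus gives $\nu_s(t+1)\le\nu_s(t)+\nu_{s-1}(t)$, and Pascal's rule completes the induction.
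\end{proof}

\subsection{Summing over colorings}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta:=\frac{c_0}4$, define $\mu\in(0,1)$ by $\theta^{-2\mu}=e^{c_0/8}$, and let $s:=\lceil\mu m\rceil$. Choose $c\in(0,\frac\mu4]$ with $2e^2c^2/\mu^2\le4^{-1/(\mu\alpha)}$. Consider an algorithm making $T\le cm\sqrt n$ queries. Let $\psi:=\psi_T$, and let $\{\proj^x\}_{x\in\{\pm1\}^n}$ be its final projective measurement. Its success probability is
\[\sum_x\norm{\mg^x\proj^x\psi}^2,\]
where $\mg^x$ is the product $\prod_i\mg_i$ formed with the coloring $x$.

Fix $x$, and let $\many$ project onto the eigenspaces of $\sum_i\me_i$ with eigenvalue at least $s$. The $\me_i$ are commuting projections, so $\many\preceq\sum_{|S|=s}\prod_{i\in S}\me_i$. By Lemmas~\ref{lem:fresh} and~\ref{lem:progress},
\begin{equation}\label{eq:many}
\norm{\many\psi}^2\le\Big(\frac2n\Big)^s\binom Ts^2\le\Big(\frac{2e^2T^2}{ns^2}\Big)^s\le\Big(\frac{2e^2c^2}{\mu^2}\Big)^s\le4^{-n}.
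\end{equation}

Now let $\varphi:=\proj^x(\id-\many)\psi$. The two projections act on different registers, so $\norm\varphi\le\norm{\proj^x\psi}$. Both commute with the degree operators, so $\varphi$ has degree at most $T$. Thus $\varphi$ lies in the joint eigenspaces on which
\[\sum_i\me_i\le s-1\le\mu m,\qquad\sum_i\mr_i\le\frac{4T}n\le\mu m.\]
On these spaces at most $2\mu m$ rows are not fresh. Let $\mathbf K:=\prod_i(\mq_i+\theta(\id-\mq_i))$. Then $\norm{\mathbf K^{-1}\varphi}\le\theta^{-2\mu m}\norm\varphi=e^{c_0m/8}\norm\varphi$. The operator $\mg^x\mathbf K$ is a tensor power, so Lemma~\ref{lem:fresh} gives
\[\norm{\mg^x\mathbf K}\le(\sqrt{1-c_0}+\theta)^m\le e^{-c_0m/4}.\]
Combining these bounds,
\begin{equation}\label{eq:few}
\norm{\mg^x\varphi}\le\norm{\mg^x\mathbf K}\,\norm{\mathbf K^{-1}\varphi}\le e^{-c_0m/8}\norm{\proj^x\psi}.
\end{equation}
Since $\proj^x\psi=\varphi+\proj^x\many\psi$ and $\sum_x\norm{\proj^x\psi}^2=1$, equations \eqref{eq:many} and \eqref{eq:few} bound the success probability by
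\[\sum_x\Big(2e^{-c_0m/4}\norm{\proj^x\psi}^2+2\cdot4^{-n}\Big)=2e^{-c_0m/4}+2^{1-n}.\]

Finally, consider a classical algorithm making at most $\frac{mn}4$ queries, and condition on its random bits and the answers it receives. This fixes its output $x$. At least $\frac m2$ rows have at least $\frac n2$ unread entries, and the unread entries are independent and uniform. By \eqref{eq:clt} and symmetry, each such row violates the bound with probability at least $\frac{c_0}2$, whatever its known entries are. So the success probability is at most $e^{-c_0m/4}$.

As $m\ge\alpha n$, both bounds are at most $e^{-cn}$ for large $n$, after decreasing $c$ if necessary.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

Amplitude estimators with small bias are given in \cite{vACGN23,CH23}. We use the sine state of \cite{BDM99}, which has also been applied to amplitude estimation (see \cite{KWMY25}), and rescale the measured eigenvalue as in \cite{vACGN23}. We include the short calculation showing that the bias is exactly zero.

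\begin{proof}
Let $y_r:=c_r\mb_{i_rj_r}/\beta_r\in[-1,1]$. Using two queries and $\tO(1)$ time, we can prepare
\[\ket\psi=\sum_r\sqrt{\frac{\beta_r}W}\,\ket r\otimes\Big(\sqrt{\frac{1+y_r}2}\,\ket0+\sqrt{\frac{1-y_r}2}\,\ket1\Big).\]
The first register is either uniform, or is prepared by one rotation for each level of the tree. Let $\mathbf Z$ be the Pauli $Z$ operator on the last qubit, and write $\ip\psi{\mathbf Z\psi}=\cos\vartheta$. The sum we want is $W\cos\vartheta$. As in \cite{BHMT02}, $\ket\psi$ is a combination of orthogonal eigenvectors of the Grover iterate $(2\ket\psi\langle\psi|-\id)\mathbf Z$, with eigenvalues $e^{\pm\mathrm i\vartheta}$.

Let $K$ be the least power of two with $K\ge4\max(1,W/\sigma)$. Prepare a clock register with amplitudes $\alpha_s:=\sqrt{2/K}\sin(\pi s/K)$ for $0\le s<K$. Controlled on $s$, apply the iterate $s$ times. Then measure the clock in the Fourier basis, which diagonalizes the cyclic shift $\sum_s\ket s\langle s+1|$. Let $\omega$ be the observed eigenvalue of the shift. All of this takes time $\tO(K)$.

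We have $\alpha_0=\alpha_K=0$, and $\alpha_{s-1}+\alpha_{s+1}=2\cos(\pi/K)\alpha_s$ for $0<s<K$. Hence, on an eigenvector with eigenvalue $e^{\pm\mathrm i\vartheta}$,
\[\E\omega=e^{\pm\mathrm i\vartheta}\sum_{s=0}^{K-1}\alpha_s\alpha_{s+1}=e^{\pm\mathrm i\vartheta}\cos\frac\pi K.\]
We return $X:=W\operatorname{Re}(\omega)/\cos\frac\pi K$. On either eigenvector its mean is $W\cos\vartheta$. Since $|\omega|=1$, its variance is at most $W^2\tan^2\frac\pi K\le(4W/K)^2\le\sigma^2$. The law of $X$ is a mixture of these two cases, so it has the same mean and satisfies the same variance bound.
\end{proof}

\end{document}
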